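\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{How Much of Local Equilibrium\\ Can Be Realized in QFT?\\
-- The Full Hierarchy of Thermal Observables\\ in Curved Spacetime --}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
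The criterion of Buchholz, Ojima and Roos, extended to curved spacetime by Ojima, calls a state locally thermal if it reproduces a mixture of equilibrium states on a space of pointlike observables. General existence theorems have been confined to finite-dimensional spaces. For the Klein--Gordon field on any four-dimensional globally hyperbolic spacetime, we prove that the expectation values of \textit{all} pointlike fields at a point can be prescribed at will in a Hadamard vector state. The criterion can thus be met on the whole hierarchy, at any sharp temperature. The same freedom exists in dilation-covariant theories, interacting or not. Between any two Cauchy surfaces we also construct Klein--Gordon states that are thermal at every point and to all orders, with fluctuating temperature, for a family of traceless observables which in the massless case yields every thermal function. Three counterexamples mark the limits of this result.
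\end{abstract}

\section{Introduction}

A criterion that selects states raises the question of which states, if any, it selects. In the approach to non-equilibrium of Buchholz, Ojima and Roos \cite{BOR}, an unknown state is compared at a point $x$ with mixtures of equilibrium states. The comparison uses a hierarchy of pointlike observables, and agreement higher up in the hierarchy means closer proximity to equilibrium. Ojima \cite{Oj} likened this to a chart of a manifold, with expectation values as coordinates, and extended it to curved spacetime while keeping the reference states in Minkowski space (see also \cite{BS,SchV}). In this analogy, our problem is to find the \textit{range} of the chart. In curved spacetime it is not even evident that the range contains the reference data, since there need not be any equilibrium state to start from.

To our knowledge, the following has been established.

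\begin{itemize}
\item[i)] In Minkowski space, non-equilibrium states that are thermal for a \textit{finite-dimensional} space of observables exist at a point \cite{BOR}. Solveen \cite{So} obtained them on compact regions, provided that the thermal functions of the observables are linearly independent.

\item[ii)] In curved spacetime, such states exist \textit{at one point} for \textit{finitely many} observables, \textit{if} no non-constant linear combination of these is semibounded \cite{So}. A verification of this hypothesis is sketched there for the Wick square and the thermal energy tensor.

\item[iii)] Other examples rely on symmetry. They include the ``hot bang'' and related states in Minkowski space \cite{BOR,Bu,GPV,Gr}, and states on stationary or cosmological backgrounds \cite{BS,So2,Ve}.
\end{itemize}

\noindent We prove the following for the Klein--Gordon field, with arbitrary mass $m\geq0$ and curvature coupling, on every four-dimensional globally hyperbolic spacetime.

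\begin{itemize}
\item[i')] [\textit{At a point}] Every normalized linear functional on the infinite-dimensional space of all pointlike fields is given by a Hadamard vector state (Theorem \ref{point}). This removes both the hypothesis and the finiteness in ii). The argument also applies to interacting dilation-covariant theories in Minkowski space (Theorem \ref{cft}).

\item[ii')] [\textit{In a region}] Between any two Cauchy surfaces, however far apart, there are Hadamard states that are thermal everywhere for an infinite family of observables. The family contains all even Wick powers and the traceless balanced derivatives of the Wick square of all orders (Theorem \ref{region}).
\end{itemize}

\noindent Statement ii') has three restrictions: traces are omitted, the duration is finite, and at infinite order the temperature distribution need not have compact support. It becomes false if we keep the traces, or ask for the whole spacetime, or ask for a common compact support (Theorem \ref{nogo}).

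Several of the ideas used are old. The proof of i') combines the interference with the vacuum used by Epstein, Glaser and Jaffe \cite{EGJ}, in the scaling form found in \cite{Fe}, with a summation over scales as in Borel's lemma. In ii'), the admixture of equilibrium states used in \cite{BOR,So} is replaced by one of Gaussian beams \cite{Ra}. We also use a multi-dimensional form of Boas's observation \cite{Bo} that sufficiently fast growing sequences are moment sequences.

\section{Thermal reference states}

We use the signature $(+,-,-,-)$ and write $V_+$ for the open forward cone. For $\beta\in V_+$, let $\omega_\beta$ be the quasi-free KMS state of the free field of mass $m$ in Minkowski space. Its two-point function exceeds that of the vacuum by
\begin{equation}\label{w}
w_\beta(y-y')=\int\frac{d^3p}{(2\pi)^3E}\,\frac{\cos p\cdot(y-y')}{e^{\beta\cdot p}-1},
\qquad E=p^0=\sqrt{\vec p^{\,2}+m^2}.
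\end{equation}
The reference states of \cite{BOR,Oj} are the mixtures $\omega_\rho=\int d\rho(\beta)\,\omega_\beta$, where $\rho$ is a probability measure of compact support in $V_+$. Both papers also contemplate non-compact supports.

We shall use the temperature vector $\theta=\beta/\beta^2$ interchangeably with $\beta$. Its length $T=\sqrt{\theta^2}$ is the temperature. For a null vector $\zeta$ and even $n\geq0$, passing to the rest frame and scaling $p$ by $T$ gives
\begin{equation}\label{wn}
(-1)^{n/2}\,\partial_s^n w_\beta(s\zeta)\big|_{s=0}=b_n(m/T)\,T^2(\theta\cdot\zeta)^n,
\end{equation}
where
\[
b_n(\mu)=\int\frac{d^3q}{(2\pi)^3}\,\frac{(q_0-q_1)^n}{q_0\,(e^{q_0}-1)},\qquad q_0=\sqrt{\vec q^{\,2}+\mu^2}.
\]
The function $b_n$ is strictly positive, and it is continuous on $[0,\infty)$ by dominated convergence.

\section{Pointlike fields as ``coordinates'' of states}

Let $(M,g)$ be a smooth four-dimensional globally hyperbolic spacetime, and let $\cA$ be the $*$-algebra of the real field with $(\Box_g+m^2+\xi R)\phi=0$. Fix a quasi-free Hadamard state $\omega_*$, which exists by \cite{FNW}. Let $\Lambda$ be its two-point function, $\cH$ its Fock space and $\Omega$ the cyclic vector. We use two standard facts.

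\begin{itemize}
\item[(H1)] The map $f\mapsto\Lambda(\cdot,f)$ is continuous from $C_c^\infty(M)$ to $C^\infty(M)$. This follows from the form of the wave front set of $\Lambda$ \cite{Rad}.

\item[(H2)] In normal coordinates at a point, $\lambda^{-2}\Lambda(y/\lambda,y'/\lambda)$ converges as a distribution, for $\lambda\to\infty$, to the massless vacuum two-point function \cite{SaV}. Where $y-y'$ is spacelike, the limit is $-1/(4\pi^2(y-y')^2)$, and the Hadamard form of $\Lambda$ shows that the convergence is locally uniform with all derivatives.
\end{itemize}

\noindent Colons denote normal ordering with respect to $\Lambda$. A state $\omega$ on $\cA$ is \textit{Hadamard} if all the distributions
\[
W_q^\omega(y_1,\dots,y_q)=\omega\big(\wick{\phi(y_1)\cdots\phi(y_q)}\big)
\]
are smooth; see \cite{HR,San} for the equivalence with the other usual definitions. The $W_q^\omega$ are symmetric and solve the field equation in each variable. We fix an exhaustion $L_1\subset L_2\subset\cdots$ of $M$ by compact sets.

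In normal coordinates at $x$, the field equation expresses the traces of the tensors $\partial^n\phi(x)$ through lower derivatives. Up to any finite order the traceless parts are unconstrained, since Cauchy data can be chosen freely. The space $\cQ_x$ of \textit{pointlike fields} is the space of real polynomials in these traceless parts. A Hadamard state is evaluated on it by
\[
\omega(\partial^{\alpha_1}\phi\cdots\partial^{\alpha_q}\phi)
=(\partial^{\alpha_1}\otimes\cdots\otimes\partial^{\alpha_q})W_q^\omega(x,\dots,x).
\]
This monomial has \textit{degree} $q$ and \textit{dimension} $q+\sum|\alpha_i|$. The monomials of dimension at most $D$ span a finite-dimensional space $\cQ_x^D$, with $\cQ_x^0=\R\mathbf 1$. Ordering with a Hadamard parametrix, or making a finite renormalization \cite{HW}, changes a monomial only by terms of lower dimension. So $\cQ_x$ and its filtration do not depend on these choices.

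Let $\cQ_0$ be the corresponding space at the origin of Minkowski space, with vacuum ordering. The \textit{thermal function} of $A\in\cQ_0$ is $\cC(A)(\beta)=\omega_\beta(A)$. The full hierarchy $\cT_0\subset\cQ_0$ of thermal observables is spanned by $\mathbf 1$ and the balanced derivatives of the Wick powers. These are the derivatives at $0$ of $\phi(z_1)\cdots\phi(z_q)$ along $\sum z_i=0$.

\medskip\noindent---A complete family of thermal observables---

For $k\geq1$, even $n\geq0$ and null $\zeta$, define an element of $\cT_0$ by
\begin{equation}\label{Akn}
A_{k,n}(\zeta)=(-1)^{n/2}\,\partial_s^n\big[\phi(0)^{2k-2}\phi(s\zeta)\phi(-s\zeta)\big]_{s=0}.
\end{equation}
Let $\cS^\infty$ be the span of these fields and $\mathbf 1$. As a function of $\zeta$, an expectation value of $A_{k,n}$ lies in the space $\cP_n$ of homogeneous polynomials of degree $n$ restricted to the null cone. Equivalently, it is a traceless symmetric tensor. For instance, $A_{1,2}$ is a multiple of the traceless part of the thermal energy tensor.

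By Wick's formula, the bracket in (\ref{Akn}) has in $\omega_\beta$ the expectation value
\[
(2k-3)!!\,\big\{w_\beta(0)^{k-1}w_\beta(2s\zeta)+(2k-2)\,w_\beta(0)^{k-2}w_\beta(s\zeta)^2\big\}.
\]
By (\ref{wn}), all terms of order $s^n$ have the same sign. Hence
\begin{equation}\label{thf}
\cC(A_{k,n}(\zeta))=b_{k,n}(m/T)\,T^{2k}(\theta\cdot\zeta)^n,
\end{equation}
with $b_{k,n}$ continuous and strictly positive on $[0,\infty)$.

\textit{For $m=0$, the map $\cC$ is a bijection from $\cS^\infty$ onto $\cC(\cQ_0)$.} Indeed, the tensors $\partial^nw_\beta(0)$ are then traceless, so they are determined by (\ref{wn}). By Wick's formula, every thermal function is a constant plus $T^2$ times an even polynomial in $\theta$. The second summand is uniquely a sum of terms $T^{2k}h_n(\theta)$, with $k\geq1$ and $h_n$ harmonic and homogeneous of even degree $n$. Such $h_n$ are spanned by the $(\theta\cdot\zeta)^n$ with $\zeta$ null, which proves the claim.

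On $M$ we put, for null $\zeta\in T_xM$,
\begin{equation}\label{Ax}
A_{k,n}(x;\zeta)=(-1)^{n/2}\,\partial_s^n\big[\phi(x)^{2k-2}\phi(\exp_xs\zeta)\,\phi(\exp_x(-s\zeta))\big]_{s=0}+\cdots.
\end{equation}
The dots stand for any element of $\cP_n\otimes\cQ_x^{2k+n-1}$ depending continuously on $x$. They accommodate every renormalization prescription.

\section{Realization of the whole hierarchy at a point}

In \cite{Oj}, observables are transferred from Minkowski space to $x\in M$ by a map $\Phi_x$ built from normal coordinates. We need only that $\Phi_x$ is a linear injective map from a subspace $\cS\ni\mathbf 1$ of $\cQ_0$ into $\cQ_x$, with $\Phi_x\mathbf 1=\mathbf 1$. One example, defined on all of $\cQ_0$, keeps each polynomial in the traceless derivatives and orders it with a Hadamard parametrix. Others are given by (\ref{Ax}) and by the linearly independent lists of fields used in \cite{So}. The selection criterion then reads as follows.

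\begin{criterion}[\cite{BOR,Oj}]
A Hadamard state $\omega$ is $\cS$-thermal at $x$ if there is a probability measure $\rho_x$ of compact support in $V_+$ such that
\begin{equation}\label{crit}
\omega(\Phi_xA)=\int d\rho_x(\beta)\,\cC(A)(\beta)\qquad\text{for all }A\in\cS.
\end{equation}
\end{criterion}

\noindent We say that $\omega$ is thermal \textit{in the wide sense} if compactness of the support is replaced by absolute convergence of the integrals.

The next theorem shows that positivity and the Hadamard condition impose no restriction at all on the left side of (\ref{crit}), not even on its growth with the dimension of $A$.

\begin{theorem}\label{point}
Let $x\in M$, and let $\ell:\cQ_x\to\R$ be any linear functional with $\ell(\mathbf 1)=1$. There is a unit vector in $\cH$ that induces a Hadamard state $\omega$ with
\[
\omega(A)=\ell(A)\qquad\text{for all }A\in\cQ_x.
\]
Such vectors are dense in the unit sphere of $\cH$.
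\end{theorem}

\begin{corollary}
For every $x\in M$, every transfer map $\Phi_x$ on $\cT_0$ and every reference state $\omega_\rho$, there is a Hadamard vector state with $\omega\circ\Phi_x=\omega_\rho$ on all of $\cT_0$. In particular, the temperature may be sharp. The values of $\omega$ on a linear complement of $\Phi_x\cT_0$ can be prescribed freely.
\end{corollary}

\noindent To deduce the corollary, extend $\omega_\rho\circ\Phi_x^{-1}$ linearly to $\cQ_x$. The same argument applies to a compactly supported signed measure of total mass one. So the violations of positivity by which \cite{Oj} measures the departure from equilibrium can be prescribed as well.

The proof of Theorem \ref{point} rests on a lemma that does not refer to any model.

\begin{lemma}\label{approx}
Let $\cD$ be a complex inner product space with a unit vector $\Omega$ and seminorms $\|\cdot\|=\|\cdot\|_0\leq\|\cdot\|_1\leq\cdots$. Let $\R\mathbf 1=\cQ^0\subset\cQ^1\subset\cdots$ be finite-dimensional real spaces whose elements $A$ define hermitian forms $\langle\Psi,A\Psi'\rangle$ on $\cD$, linearly in $A$, with $\mathbf 1$ giving the inner product. Let $N_D$ be the space of linear functionals on $\cQ^D$ that vanish on $\cQ^{D-1}$.

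Suppose that for each $D\geq1$ there are real linear maps $\Xi_\lambda:N_D\to\cD$ such that, as $\lambda\to\infty$,
\begin{equation}\label{hyp}
\begin{gathered}
\langle\Psi,A\,\Xi_\lambda(\sigma)\rangle\to\langle\Psi,\Omega\rangle\,\sigma(A),\qquad
\langle\Xi_\lambda(\sigma),A\,\Xi_\lambda(\sigma)\rangle\to0,\\
\|\Xi_\lambda(\sigma)\|_{r(D)}\to0
\end{gathered}
\end{equation}
for all $\Psi\in\cD$, $A\in\cQ^D$ and $\sigma\in N_D$. Here the integers $r(D)\geq0$ tend to infinity with $D$.

Let $\ell$ be a linear functional on $\bigcup_D\cQ^D$ with $\ell(\mathbf 1)=1$. Let $\Psi_0\in\cD$ be a unit vector and $0<\varepsilon<\re\langle\Psi_0,\Omega\rangle$. Then there is a sequence $\Psi_D\in\cD$, Cauchy in every $\|\cdot\|_r$, with $\|\Psi_D-\Psi_0\|<\varepsilon$ and $\langle\Psi_D,A\Psi_D\rangle=\ell(A)$ for all $A\in\cQ^D$.
\end{lemma}

\begin{proof}
Define $F_D:\cD\to(\cQ^D)^*$ by $F_D(\Psi)(A)=\langle\Psi,A\Psi\rangle$. We construct $\Psi_D$ together with a finite-dimensional real subspace $X_D\ni\Psi_D$, such that $F_D(\Psi_D)=\ell|_{\cQ^D}$ and the differential of $F_D|_{X_D}$ at $\Psi_D$ is surjective. For $D=0$ take $X_0=\R\Psi_0$.

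Assume that step $D-1$ has been completed. On the finite-dimensional space $X_{D-1}\times N_D$, consider the quadratic maps $(\Psi,\sigma)\mapsto F_D(\Psi+\Xi_\lambda(\sigma))$. By (\ref{hyp}) they converge pointwise, and hence coefficientwise, to
\[
F(\Psi,\sigma)=F_D(\Psi)+2\re\langle\Psi,\Omega\rangle\,\sigma .
\]
We have $\re\langle\Psi_{D-1},\Omega\rangle>0$ and $\ell-F_D(\Psi_{D-1})\in N_D$. Therefore $F(\Psi_{D-1},\sigma_0)=\ell$ on $\cQ^D$ for some $\sigma_0\in N_D$. The differential of $F$ at this point is surjective: varying $\sigma$ gives $N_D$, and varying $\Psi$ gives everything modulo $N_D$ by the induction hypothesis.

Apply the implicit function theorem, with the coefficients of the quadratic map as parameters. For large $\lambda$ it gives points $(\Psi^\lambda,\sigma^\lambda)\to(\Psi_{D-1},\sigma_0)$ at which $F_D(\Psi^\lambda+\Xi_\lambda(\sigma^\lambda))=\ell$ and the differential is still surjective. Put
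\[
\Psi_D=\Psi^\lambda+\Xi_\lambda(\sigma^\lambda),\qquad X_D=X_{D-1}+\Xi_\lambda(N_D),
\]
with $\lambda$ so large that $\|\Psi_D-\Psi_{D-1}\|_{r(D)}<2^{-D}\varepsilon$. These bounds give the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Take $\cD=\cA\Omega$ and $\cQ^D=\cQ_x^D$. Let $\phi^-$ be the annihilation part of the field, so that
\[
\phi^-(y)\,\wick{\phi(f)^q}\,\Omega=q\,\Lambda(y,f)\,\wick{\phi(f)^{q-1}}\,\Omega .
\]
For $\Psi\in\cD$, the $\cH$-valued functions $\phi^-(y_1)\cdots\phi^-(y_q)\Psi$ are smooth by (H1). Let $\|\Psi\|_r$ be the largest of their $C^r(L_r^q)$-norms for $0\leq q\leq r$.

\textit{Step 1: scaled test functions.} Use normal coordinates at $x$. For a real test function $f$ supported in $\{y^2<0\}$, put $f_\lambda(y)=\lambda^3f(\lambda y)$. As $\lambda\to\infty$ we have:
\begin{itemize}
\item[a)] $\Lambda(f_\lambda,f'_\lambda)=O(1)$ for any two such functions, by (H2).

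\item[b)] $\Lambda(h,f_\lambda)=O(\lambda^{-1})$ for a fixed test function $h$, because $\Lambda(h,\cdot)$ is smooth and $\int|f_\lambda|=O(\lambda^{-1})$.

\item[c)] $\lambda^{-1-|\alpha|}\,\partial_y^\alpha\Lambda(y,f_\lambda)|_{y=0}\to\partial^\alpha u_f(0)$ by (H2), where
\[
u_f(y)=-\int\frac{f(y')\,d^4y'}{4\pi^2(y-y')^2}.
\]

\item[d)] $\|\Lambda(\cdot,f_\lambda)\|_{C^r(L_r)}=O(\lambda^{c_r})$, with an exponent $c_r\geq0$ \textit{independent of $f$}. This follows from (H1), since $f_\lambda$ is eventually supported in a fixed compact neighbourhood of $x$.
\end{itemize}

\textit{Step 2: the limits (\ref{hyp}).} Fix $D$, and for $1\leq q\leq D$ put
\[
\Xi_\lambda^{q,f}=\frac{\lambda^{-D}}{q!}\,\wick{\phi(f_\lambda)^q}\,\Omega .
\]
For $A\in\cQ^D$, let $\sigma^{q,f}(A)$ be the part of $A$ of degree $q$ and dimension $D$, evaluated on the derivatives of $u_f$ at $0$. Then $\sigma^{q,f}\in N_D$, and c) gives $\langle\Omega,A\,\Xi^{q,f}_\lambda\rangle\to\sigma^{q,f}(A)$.

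Now let $\Psi=\wick{\phi(h_1)\cdots\phi(h_a)}\,\Omega$ with $a\geq1$, and expand $\langle\Psi,A\,\Xi_\lambda^{q,f}\rangle$ by Wick's theorem. In each term, $h_1$ is contracted either with some $f_\lambda$ or with a factor of $A$. In the first case b) supplies a factor $\lambda^{-1}$. In the second, the remaining factors of $A$ have total dimension at most $D-1$. In both cases the term is $O(\lambda^{-1})$ by c). This proves the first limit.

By a) and c), $\langle\Xi_\lambda^{q',f'},A\,\Xi_\lambda^{q,f}\rangle=O(\lambda^{-D})$. By a) and d), $\|\Xi_\lambda^{q,f}\|_r=O(\lambda^{rc_r-D})$. We may therefore take for $r(D)$ the largest $r\leq D$ with $rc_r<D$, and this tends to infinity.

\textit{Step 3: the $\sigma^{q,f}$ span $N_D$.} If $h_n$ is a homogeneous harmonic polynomial of degree $n$, then
\[
h_n(\partial)\,(y^2)^{-1}=(-2)^nn!\,h_n(y)\,(y^2)^{-n-1}.
\]
These functions have different homogeneities for different $n$. Hence a finite sum $\sum_nh_n(\partial)u_f(0)$ vanishes for all $f$ only if all $h_n$ vanish. Since $u_f$ is linear in $f$, its traceless derivatives at $0$ of order less than $D$ take all possible values. An $A\in\cQ^D$ annihilated by all $\sigma^{q,f}$ thus lies in $\cQ^{D-1}$. Choose a basis of $N_D$ among the $\sigma^{q,f}$, and define $\Xi_\lambda$ on it by $\sigma^{q,f}\mapsto\Xi_\lambda^{q,f}$.

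\textit{Step 4: the limit state.} Lemma \ref{approx} now gives vectors $\Psi_D$ converging to a unit vector $\Psi\in\cH$. The function $W_q$ of the state induced by $\Psi_D$ is
\[
\sum_{I\subset\{1,\dots,q\}}\Big\langle\prod_{i\in I}\phi^-(y_i)\Psi_D,\ \prod_{i\notin I}\phi^-(y_i)\Psi_D\Big\rangle .
\]
It converges in $C^\infty(M^q)$ as $D\to\infty$. So the states converge on $\cA$ to a Hadamard state $\omega$ that equals $\ell$ on $\cQ_x$. For $B\in\cA$,
\[
\|B(\Psi_D-\Psi_{D'})\|^2\leq\|\Psi_D-\Psi_{D'}\|\,\big(\|B^*B\Psi_D\|+\|B^*B\Psi_{D'}\|\big),
\]
and the bracket stays bounded. Hence $\Psi$ lies in the domain of the closure $\bar B$, and $\omega(B)=\langle\Psi,\bar B\Psi\rangle$. Finally, up to a phase, $\Psi_0$ may be any unit vector in $\cD$ not orthogonal to $\Omega$, and $\varepsilon$ may be arbitrarily small. This proves density.
\end{proof}

\noindent---Interacting vs.\ free---

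The free dynamics entered only in the verification of (\ref{hyp}). Exact scale invariance can take its place.

\begin{theorem}\label{cft}
Consider a Wightman theory with unique vacuum $\Omega$, Hamiltonian $H$, and unitary dilations satisfying $U(\lambda)\Omega=\Omega$ and $U(\lambda)^*HU(\lambda)=\lambda H$. Let $A_1,A_2,\dots$ be linearly independent hermitian local fields of the theory, taken at the origin. Suppose that each $(1+H)^{-m_i}A_i(1+H)^{-m_i}$ is bounded for some $m_i$, and that $U(\lambda)^*A_iU(\lambda)=\lambda^{\Delta_i}A_i$ with $0<\Delta_i\to\infty$. Then, for every real sequence $(a_i)$, the unit vectors $\Psi\in C^\infty(H)$ with $\langle\Psi,A_i\Psi\rangle=a_i$ for all $i$ are dense in the unit sphere.
\end{theorem}

\begin{proof}
Let $\cD$ consist of the vectors of bounded energy, with $\|\Psi\|_r=\|(1+H)^r\Psi\|$. Let $\Delta$ be the $D$-th smallest of the distinct values $\Delta_i$, and let $\cQ^D$ be spanned by $\mathbf 1$ and the $A_i$ with $\Delta_i\leq\Delta$.

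By the Reeh--Schlieder theorem, a local field that annihilates $\Omega$ vanishes. So the functionals $\langle\Omega,A_i\,\cdot\,\rangle$ on $\cD$ are linearly independent. Given $\sigma\in N_D$, we can thus choose $\Xi\in\cD$, linearly in $\sigma$, with $\langle\Omega,A_i\Xi\rangle=\sigma(A_i)$ whenever $\Delta_i=\Delta$. Put $\Xi_\lambda=\lambda^{-\Delta}U(\lambda)\Xi$.

Let $P_E$ be the spectral projection of $H$ for $[0,E]$. If $\Psi=P_E\Psi$ and $\lambda\geq1$, then
\[
\langle\Psi,A_i\Xi_\lambda\rangle=\lambda^{\Delta_i-\Delta}\,\langle U(\lambda)^*\Psi,\ P_{E/\lambda}\,P_EA_i\Xi\rangle .
\]
Here $P_EA_i\Xi$ is a vector by the energy bound, and $P_{E/\lambda}$ tends strongly to the projection onto $\Omega$. This gives the first limit in (\ref{hyp}). The other two expressions there are $O(\lambda^{-\Delta})$ and $O(\lambda^{r-\Delta})$. Lemma \ref{approx} applies, with $r(D)$ the largest integer below $\Delta$, and the energy bounds allow us to pass to the limit in $C^\infty(H)$.
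\end{proof}

\section{Extension to spacetime regions: global vs.\ local}

\noindent---Regions of finite duration---

In a region, expectation values are linked by conservation laws and can no longer be prescribed freely. We use instead the freedom in the choice of $\rho_x$.

Write $J=J^+\cup J^-$. A closed set $\cO\subset M$ is \textit{temporally compact} if $\cO\cap J(L)$ is compact for every compact $L$. Compact sets have this property, and so has the region between any two Cauchy surfaces \cite{Ba}.

\begin{theorem}\label{region}
Let $\cO$ be temporally compact, and choose the lower-order terms in (\ref{Ax}) arbitrarily. There is a Hadamard state $\omega$ on $\cA$ such that:
\begin{itemize}
\item[a)] $\omega$ is $\cS^\infty$-thermal in the wide sense at every $x\in\cO$;

\item[b)] for every finite-dimensional $\cS\subset\cS^\infty$ containing $\mathbf 1$, $\omega$ is $\cS$-thermal at every $x\in\cO$, with measures whose supports lie, locally in $x$, in a fixed compact set.
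\end{itemize}
Moreover, let a Hadamard state $\omega_0$, a continuous future timelike vector field $\beta(x)$ on $\cO$ and $0<\varepsilon\leq1$ be given. Then $\omega$ can be chosen as $(1-\varepsilon)\omega_0+\varepsilon\omega'$ with $\omega'$ a Hadamard state, and the measures in a) and b) can be chosen with $\rho_x(\{\beta(x)\})\geq1-\varepsilon$.
\end{theorem}

Order the pairs $(k,n)$ by increasing dimension $2k+n$, and at equal dimension by increasing $n$. Call the corresponding fields $A_1,A_2,\dots$. When treating level $j$ we write
\[
(k,n)=(k_j,n_j),\qquad d=2k+n,\qquad\delta=\frac1{2d},\qquad\kappa=d-\delta k\geq d-\tfrac14 .
\]
We shall use waves of frequency $\lambda$ and amplitude $\lambda^{1-\delta/2}$. On such a wave, a monomial of degree $q$ and dimension $d'$ has size $\lambda^{d'-\delta q/2}$. We call this exponent its \textit{weight}. The leading part of $A_j$ has weight $\kappa$. \textit{Every other term in $A_1,\dots,A_j$ has smaller weight}, because it has either dimension at most $d-1$, or dimension $d$ and degree greater than $2k$.

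We first describe the thermal data. Fix a unit of temperature and put $\Theta=\{\theta\in V_+:T\geq1\}$. Let $\cK_j\subset\bigoplus_{i\leq j}\cP_{n_i}$ be the convex hull of the vectors $(\cC(A_i)(\theta))_{i\leq j}$ with $\theta\in\Theta$. Let $\cK_j^\circ$ be its interior, where $\cK_0=\cK_0^\circ$ is a point. Let $\Gamma_j\subset\cP_n$ be the closed convex cone generated by the functions $\zeta\mapsto(p\cdot\zeta)^n$ with $p$ null.

These functions span $\cP_n$, and by analyticity they still do so if $p$ is restricted to a non-empty open subset of the forward null cone. Their integral against a non-zero, non-negative, continuous density of compact support therefore lies in the interior of $\Gamma_j$.

\begin{lemma}\label{cones}
\mbox{}
\begin{itemize}
\item[a)] $\cK_j^\circ+(\{0\}\times\Gamma_j)\subset\cK_j^\circ$.

\item[b)] If $Y\in\cK_{j-1}^\circ$, $y\in\cP_n$ and $G$ is interior to $\Gamma_j$, then $(Y,y+RG)\in\cK_j^\circ$ for all large $R$.

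\item[c)] If $(y_1,\dots,y_j)\in\cK_j$ for every $j$, there is a probability measure $\rho$ on $\Theta$ with $y_i=\int\cC(A_i)\,d\rho$ for all $i$, the integrals converging absolutely.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $p,\bar p$ be future null vectors with $2p\cdot\bar p=1$. Put $\theta_\lambda=\lambda p+\lambda^{1-\delta}\bar p$, so that $T^2=\lambda^{2-\delta}$. By (\ref{thf}), $\lambda^{-\kappa}\cC(A_i)(\theta_\lambda)$ tends to $0$ for $i<j$, and to $b_{k,n}(0)(p\cdot\zeta)^n$ for $i=j$. Admix $\theta_\lambda$ to a point of $\cK_j$ with probability $R\lambda^{-\kappa}$ and let $\lambda\to\infty$. This shows that the closure of $\cK_j$ is stable under addition of $\{0\}\times\Gamma_j$. A finite-dimensional convex set has the same interior as its closure, so a) follows.

b) Choose a simplex in $\cK_{j-1}$ with $Y$ in its interior, and lift its vertices to $\cK_j$. This gives an affine map $L$ with $(Y',LY')\in\cK_j$ for $Y'$ near $Y$. The points $(Y',LY'+G')$ with $G'$ interior to $\Gamma_j$ form an open subset of the closure of $\cK_j$, so they lie in $\cK_j^\circ$. For large $R$, the element $G'=y-LY+RG$ is interior to $\Gamma_j$.

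c) Let $\rho_j$ be a finitely supported probability measure representing $y_1,\dots,y_j$. With $\zeta_\pm=(1,\pm1,0,0)$, formula (\ref{thf}) gives
\[
\cC\big(A_{1,n}(\zeta_+)+A_{1,n}(\zeta_-)\big)\geq c_n(\theta^0)^n\quad\text{on }\Theta,
\]
with $c_n>0$, for every even $n$. So every moment of $\theta^0$ under $\rho_j$ is bounded in $j$. The sets $\{\theta\in\Theta:\theta^0\leq R\}$ are compact, and each $\cC(A_i)$ is continuous and polynomially bounded on $\Theta$. Hence $(\rho_j)$ is tight and each $\cC(A_i)$ is uniformly integrable. Any weak limit point serves as $\rho$.
\end{proof}

The sets $\cK_j$ and $\Gamma_j$ are Lorentz invariant. They therefore define subsets of tensor bundles over $M$, constant in every orthonormal frame, for which we use the same symbols.

Next we construct states that move the expectation values in the directions $\{0\}\times\Gamma_j$. Write $M=\R\times\Sigma$ with smooth spacelike Cauchy slices \cite{BeS}. Each $z\in T^*\Sigma\setminus0$, regarded as position and spatial momentum at $t=0$, determines a future-directed null geodesic $\gamma_z$. For a Hadamard state put
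\[
|\omega|_r=\max_{1\leq q\leq r}\|W_q^\omega\|_{C^r(L_r^q)}.
\]
Note that $|\omega_*|_r=0$.

\begin{lemma}\label{beams}
Fix $j$ and a compact set $\Sigma'$ in the slice $t=0$. Let $\chi$ be a smooth probability density with compact support in $T^*(\operatorname{int}\Sigma')\setminus0$. There are Hadamard states $\tilde\omega_\lambda$ with the following properties.
\begin{itemize}
\item[a)] For $q\geq1$, $W_q^{\tilde\omega_\lambda}$ is supported in $J(\Sigma')^q$. Also $|\tilde\omega_\lambda|_r=O(\lambda^{r(r+3)})$ for every $r$.

\item[b)] Uniformly on $\cO$, the function $\lambda^{3/2-\kappa}(\tilde\omega_\lambda-\omega_*)(A_i(x))$ tends to $0$ for $i<j$, and to a continuous section $G(x)\in\Gamma_j$ for $i=j$.

\item[c)] $G(x)$ is interior to $\Gamma_j$ whenever $x\in\gamma_z$ for some $z$ with $\chi(z)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a compact interval $I\ni0$ with $\cO\cap J(\Sigma')\subset I\times\Sigma$. For $x=(t,y)$, let $\varrho$ be the distance from $y$ to the position of $\gamma_z$ at time $t$, in an auxiliary complete metric on $\Sigma$.

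We use Gaussian beams \cite{Ra}; see \cite{LRT,LLPT} for families with uniform estimates. The construction provides, for $z$ near $\operatorname{supp}\chi$, functions
\[
e^{i\lambda S_z}\big(a_{z,0}+\lambda^{-1}a_{z,1}+\cdots+\lambda^{-N}a_{z,N}\big)\quad\text{on }I\times\Sigma
\]
with these properties. The amplitudes are supported in an arbitrarily thin tube around $\gamma_z$, in which $c\varrho^2\leq\im S_z\leq c'\varrho^2$ with $c>0$. On $\gamma_z$ we have $a_{z,0}\neq0$, and $dS_z$ is the momentum of $\gamma_z$. Phases and amplitudes are smooth in $(z,x)$, since their Taylor coefficients along $\gamma_z$ solve ordinary differential equations depending smoothly on $z$. For a beam of sufficiently high order, the field equation holds up to any prescribed power of $\lambda^{-1}$ in any prescribed Sobolev norm. Caustics cause no exception.

Take the tubes so thin that the Cauchy data at $t=0$ are supported in $\Sigma'$. Let $u_{z,\lambda}$ be the exact solution with these data. By the energy estimates, the order can be chosen so that $u_{z,\lambda}$ differs from the beam by $O(\lambda^{-2})$ in $C^d(I\times\Sigma)$, uniformly in $z$.

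Shift the field in the state $\omega_*$ by the real solution
\[
v=\lambda^{1-\delta/2}\re\big(e^{i\vartheta}u_{z,\lambda}\big),
\]
and average the resulting coherent states with $\chi(z)\,dz\,d\vartheta/2\pi$. This defines $\tilde\omega_\lambda$. Its function $W_q$ is the average of $v^{\otimes q}$. The data of $u_{z,\lambda}$ are $O(\lambda^{r+2})$ in $H^{r+2}\times H^{r+1}$, so energy and Sobolev estimates give $\|v\|_{C^r(L_r)}=O(\lambda^{r+3})$. This proves a).

Put $Z=e^{i\lambda S_z}a_{z,0}$ and $p=\re dS_z$, both evaluated at $x$. Since $\im dS_z=O(\varrho)$, in normal coordinates at $x$ we have, for $|\alpha|\leq d$,
\begin{equation}\label{jet}
\lambda^{-|\alpha|}\partial^\alpha u_{z,\lambda}(x)=(ip)^\alpha Z+O\big(\lambda^{-1/2}e^{-c\lambda\varrho^2/2}+\lambda^{-2}\big),
\qquad Z=O\big(e^{-c\lambda\varrho^2}\big).
\end{equation}
The geodesic flow from time $0$ to time $t$ is a diffeomorphism. We may thus replace $z$ by the position and spatial momentum of $\gamma_z$ at time $t$. In these variables one sees that
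\begin{equation}\label{vol}
\int\chi(z)\,e^{-c\lambda\varrho^2/2}\,dz=O(\lambda^{-3/2}).
\end{equation}
By (\ref{jet}) and (\ref{vol}), a non-constant monomial of weight $\kappa'$ has an expectation value $O(\lambda^{\kappa'-3/2})$ in $\tilde\omega_\lambda$. Constants cancel in $\tilde\omega_\lambda-\omega_*$. So only the leading part of $A_j$ survives in the limit b), and the error in (\ref{jet}) does not contribute to it.

We may therefore replace $v(\exp_xs\zeta)$ by the plane wave $\lambda^{1-\delta/2}|Z|\cos(\vartheta'+\lambda s\,p\cdot\zeta)$, where $\vartheta'=\vartheta+\arg Z$. Since $2\cos(\vartheta'+s)\cos(\vartheta'-s)=\cos2\vartheta'+\cos2s$, the $\vartheta$-average of the leading part of $A_j$ is $c_j\lambda^\kappa|Z|^{2k}(p\cdot\zeta)^n$ with $c_j>0$. Hence
\[
G(x)(\zeta)=c_j\lim_{\lambda\to\infty}\lambda^{3/2}\int\chi(z)\,|a_{z,0}(x)|^{2k}\,e^{-2k\lambda\im S_z(x)}\,(p\cdot\zeta)^n\,dz .
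\]
Write the position of $\gamma_z$ at time $t$ as $y+\lambda^{-1/2}y'$. Because $c\varrho^2\leq\im S_z\leq c'\varrho^2$, the $y'$-integral tends to a non-degenerate Gaussian integral, uniformly in the other variables. There remains an integral of $(p\cdot\zeta)^n$ over the future null momenta $p$ at $x$. Its density is the transported $\chi$ times a strictly positive continuous function. This proves b) and c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{region}]
Choose a locally finite family of compact sets $\Sigma_a\subset\Sigma$, $a\geq1$, with densities $\chi_a$ as in Lemma \ref{beams}, such that the sets $\{\chi_a>0\}$ cover all unit covectors. The sets $J(\Sigma_a)$ are locally finite in $M$, and each $\cO\cap J(\Sigma_a)$ is compact. Fix continuous norms on the tensor bundles, and write
\[
Y_j(\omega)(x)=\big(\omega(A_1(x)),\dots,\omega(A_j(x))\big).
\]
Starting from $\omega^{(0)}=\omega_*$, we construct states
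\[
\omega^{(j)}=\omega^{(j-1)}+\sum_as_{j,a}\,(\tilde\omega_{j,a}-\omega_*),\qquad0<s_{j,a}\leq2^{-j-a},
\]
and continuous functions $e_j>0$ on $\cO$, such that:
\begin{itemize}
\item[1)] the closed ball of radius $e_j(x)$ around $Y_j(\omega^{(j)})(x)$ lies in $\cK_j^\circ$;
\item[2)] $|Y_i(\omega^{(j)})-Y_i(\omega^{(j-1)})|\leq2^{-j}e_i$ on $\cO$ for $1\leq i<j$;
\item[3)] $s_{j,a}|\tilde\omega_{j,a}|_r\leq2^{-j-a}$ whenever $r(r+3)+2\leq2k_j+n_j$.
\end{itemize}
Each $\omega^{(j)}$ is a convex combination of states, and it is Hadamard by local finiteness.

Suppose that the levels below $j$ have been treated. Let $G_a$ be the section given by Lemma \ref{beams} for $\Sigma_a$ and $\chi_a$. The relatively open sets $\cO_a\subset\cO$ on which $G_a$ is interior to $\Gamma_j$ form a locally finite cover of $\cO$. Shrink them to compact sets $\cO_a'\subset\cO_a$ that still cover $\cO$. By Lemma \ref{cones} a), b) and compactness, there are $R_a>0$ with $Y_j(\omega^{(j-1)})+(0,R_aG_a)\in\cK_j^\circ$ on $\cO_a'$. By Lemma \ref{cones} a), the continuous section
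\[
Y=Y_j(\omega^{(j-1)})+\Big(0,\sum_aR_aG_a\Big)
\]
lies in $\cK_j^\circ$ on all of $\cO$. Choose $e_j$ so that the closed ball of radius $2e_j$ around $Y$ does too.

Let $\tilde\omega_{j,a}$ be the state of Lemma \ref{beams} at $\lambda=\lambda_a$, and put $s_{j,a}=R_a\lambda_a^{3/2-\kappa}$. The error
\[
s_{j,a}\big(Y_j(\tilde\omega_{j,a})-Y_j(\omega_*)\big)-(0,R_aG_a)
\]
vanishes on $\cO$ outside the compact set $\cO\cap J(\Sigma_a)$, and it tends to $0$ uniformly as $\lambda_a\to\infty$. For large $\lambda_a$ it is at most $2^{-a}e_j$, and its first $i$ components are at most $2^{-j-a}e_i$ for $i<j$. This gives 1) and 2). Since $3/2-\kappa\leq7/4-d<0$, the bound on $s_{j,a}$ and condition 3) also hold for large $\lambda_a$. The induction is complete.

For fixed $r$, condition 3) applies to all but finitely many $j$. For each remaining $j$, only finitely many $a$ contribute on $L_r$. So all $W_q^{\omega^{(j)}}$ converge in $C^\infty$, and the limit $\omega'$ is a Hadamard state. By 1) and 2),
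\[
Y_j(\omega')(x)\in\cK_j^\circ\qquad\text{for all }j\text{ and all }x\in\cO .
\]
Lemma \ref{cones} c) now gives assertion a) for $\omega'$. A point of $\cK_j^\circ$ is interior to the convex hull of finitely many thermal vectors, and the same vectors serve at nearby points. This gives b).

For the last statement, apply the construction to the fields
\[
A_j(x)+\frac{1-\varepsilon}{\varepsilon}\Big(\omega_0(A_j(x))-\cC(A_j)(\beta(x))\Big)\mathbf 1,
\]
which are again of the form (\ref{Ax}). Let $\omega'$ and $\rho_x'$ be the resulting state and measures. Then $\omega=(1-\varepsilon)\omega_0+\varepsilon\omega'$ satisfies (\ref{crit}) for the original fields, with $\rho_x=(1-\varepsilon)\delta_{\beta(x)}+\varepsilon\rho_x'$.
\end{proof}

The locally thermal states of Theorem \ref{region} are thus norm dense among the Hadamard states. Their mean energy density need not be close to that of $\omega_{\beta(x)}$, however, because the hot tail of $\rho_x$ may dominate it. A criterion meant to single out states near equilibrium must control this tail.

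\medskip\noindent---Limits of the extension---

The restrictions in Theorem \ref{region} are already needed on flat spacetimes with compact Cauchy surfaces. There, local covariance fixes the fields: one subtracts the Minkowski vacuum function $\Delta_+$ in local inertial coordinates and adds nothing. The obstructions below therefore do not depend on a renormalization convention.

Put $x^\pm=x^0\pm x^1=\tau e^{\pm\eta}$. Let $M_1$ be the quotient of $\{x^\pm>0\}$ by the unit translations of $\eta$, $x^2$ and $x^3$. Let $M_2=\R\times(\R^3/\mathbb Z^3)$.

\begin{theorem}\label{nogo}
Let $m>0$.
\begin{itemize}
\item[a)] No Hadamard state on $M_1$ is thermal, even in the wide sense, throughout a slab $\tau_0<\tau<\tau_1$ for the balanced derivatives of the Wick square up to order six with their traces included.

\item[b)] No Hadamard state on $M_1$ is thermal, even in the wide sense, for $A_{1,2}$ at all points of $M_1$.

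\item[c)] No Hadamard state on $M_2$ is thermal for all the $A_{1,n}$ throughout a slab $t_0<t<t_1$, with all $\rho_x$ supported in one compact set $B\subset V_+$.
\end{itemize}
\end{theorem}

\begin{proof}
For a Hadamard state with two-point function $\omega_2$, put $F(x,z)=(\omega_2-\Delta_+)(x+z,x-z)$ for small $z$. At spacelike separation with squared distance $\sigma>0$, the function $\Delta_+$ equals
\[
h(\sigma)=\int_0^\infty(4\pi u)^{-2}e^{-\sigma/4u-m^2u}\,du .
\]
Both $h$ and $h''$ are positive. As $\sigma\to0$, we have $h\sim(4\pi^2\sigma)^{-1}$ and $h''\sim(2\pi^2\sigma^3)^{-1}$.

a) The field equations give
\[
\partial_x\cdot\partial_zF=0,\qquad(\Box_x+\Box_z+4m^2)F=0 .
\]
The operator $\Box_z+4m^2$ annihilates $w_\beta(2z)$. Thermality to order six therefore implies that the conserved tensor $\partial_z^4F(x,0)$ solves the wave equation in $x$. Lift this tensor to the covering space and average it over $x^2,x^3$. Let $N_i$ be its component with $i$ lower indices $-$ and $4-i$ lower indices $+$. Then
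\[
\partial_-N_0+\partial_+N_1=0,\qquad\partial_-N_1+\partial_+N_2=0,\qquad\partial_+\partial_-N_i=0 .
\]
Hence all second derivatives of $N_1$ vanish, and $N_1$ is affine in $x^\pm$. Periodicity in $\eta$ requires $N_1(ex^+,e^{-1}x^-)=e^{-2}N_1(x^+,x^-)$, which forces $N_1=0$. But by (\ref{w}) its thermal value is a strictly positive integral of $p_+^3p_-$.

b) We use the method of images, as in \cite{HK}. On compact sets, all but finitely many terms in the sum of $\Delta_+$ over the images of its second argument are smooth, and their sum converges with all derivatives because $m>0$. The full sum has the same antisymmetric part as $\omega_2$ and obeys the same wave front set condition. It therefore differs from $\omega_2$ by a smooth bisolution.

With $t=\log\tau$, the field equation reads $u_{tt}-u_{\eta\eta}+\tau^2(m^2-\nabla_\perp^2)u=0$. The energy
\[
\int\big(u_t^2+u_\eta^2+\tau^2(m^2u^2+|\nabla_\perp u|^2)\big)\,d\eta\,dx^2dx^3
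\]
is non-decreasing in $t$, so it is bounded for $\tau\leq1$. The same holds for all spatial derivatives of $u$. By Sobolev's inequality and the equation, at $\eta=0$ we get $\partial_+^iu=O(\tau^{-i}|\log\tau|)$ for $i\leq2$ as $\tau\to0$. The constants are controlled by a Sobolev norm of the data. Applying this in each variable, we find that the smooth bisolution contributes $O(\tau^{-2}\log^2\tau)$ to $\omega(A_{1,2}(x;\partial_+))$.

Now take the image with boost $l\in\mathbb Z$ and translation $b\in\mathbb Z^2$, where $(l,b)\neq0$. For the points $x\pm s\partial_+$ at $\eta=0$ its squared distance is
\[
\sigma=4\tau^2\sinh^2(l/2)+|b|^2-2s\tau\sinh l .
\]
It contributes $-4\tau^2\sinh^2l\;h''(\sigma)|_{s=0}\leq0$. The term $l=1$, $b=0$ is at most $-c\tau^{-4}$ for small $\tau$, with $c>0$. So $\omega(A_{1,2}(x;\partial_+))<0$ for small $\tau$, whereas its thermal function (\ref{thf}) is positive.

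c) Expand the field in modes $a_p$, with $p\in2\pi\mathbb Z^3$ and $E=\sqrt{|p|^2+m^2}$. The numbers $n_p=\omega(a_p^*a_p)$ and $c_p=\omega(a_pa_{-p})$ decrease faster than any power, and $|c_p|^2\leq(n_p+1)n_{-p}$. The average of $F(x,s\zeta)$ over space and over $\zeta=(1,\pm1,0,0)$ is $F_{\rm vac}(s)+F_t(s)$, where
\begin{align*}
F_{\rm vac}(s)&=\sum_{b\in\mathbb Z^3\setminus0}h(|b|^2+4sb_1),\\
F_t(s)&=\sum_pE^{-1}\big[n_p\cos2sE+\re(c_pe^{-2iEt})\big]\cos2sp_1 .
\end{align*}
The function $F_{\rm vac}$ is holomorphic for $|s|<1/4$ and tends to $+\infty$ as $s\uparrow1/4$.

Suppose that $\omega$ is thermal as stated. The functions $s\mapsto\int d\rho_x\,w_\beta(2s\zeta)$ are holomorphic and uniformly bounded in a strip around $\R$ that depends only on $B$. Their Taylor coefficients are continuous in $x$, so the functions are too, by Vitali's theorem. Their average $G_t$ has the same Taylor series at $0$ as $F_{\rm vac}+F_t$. Cauchy's estimates give $|\partial_s^nF_t(0)|\leq C^{n+1}n!$, uniformly in $t$.

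Let $n\geq2$ be even, and integrate $(-1)^{n/2}2^{-n}\partial_s^nF_t(0)$ against a probability density $\psi(t)$ supported in $(t_0,t_1)$. We have
\[
\tfrac12\big[(E-p_1)^n+(E+p_1)^n\big]\geq E^n+p_1^n,\qquad
2|c_p\hat\psi(2E)|\leq n_p+n_{-p}+|\hat\psi(2E)|^2 .
\]
It follows that
\[
\sum_pE^{n-1}n_p\leq C^{n+1}n!+\tfrac12\sum_pE^{n-1}|\hat\psi(2E)|^2 .
\]
Take for $\psi$ an Ehrenpreis cutoff: a translate of the convolution of $n+2$ uniform densities on intervals of length $a/(n+2)$, where $0<a<t_1-t_0$. Then $|\hat\psi(2E)|^2\leq((n+2)/aE)^{n+3}$. As $\sum_pE^{-4}<\infty$, we obtain $\sum_pE^{n-1}n_p\leq C_1^{n+1}n!$ for all even $n\geq2$.

Thus $n_p$ and $c_p$ decrease exponentially, and $F_t$ is real analytic on $\R$. The identity theorem gives $F_{\rm vac}=G_t-F_t$ on $(-1/4,1/4)$. The right side is bounded there and the left side is not, a contradiction.
\end{proof}

At a single point, then, the existence problem for the free field is settled completely, and the criterion can be met on the whole hierarchy in its original form. On regions of finite duration it can be met to all orders once traces are omitted and unbounded temperature fluctuations are admitted. For interacting fields we have treated only a single point in the scale-invariant case. The proof of Theorem \ref{region} uses coherent states of the linear field and does not extend to them as it stands.

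\end{document}
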